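\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}

\begin{document}
\title[Duality and universality for algebraic matroids]{Algebraic matroids can change characteristic under duality and are universal in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
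We show that for any two finite sets $P$ and $Q$ of primes there is a matroid that is algebraic exactly in the characteristics in $P$ and whose dual is algebraic exactly in the characteristics in $Q$. This answers a question of Larson and Le. We also prove a universality theorem: in positive characteristic and rank at least three, all polynomial relations in a realization can be forced by adding finitely many elements to the matroid. As an application, every variety of dimension at least three over a finite field gives the only realization of some finite matroid. Both proofs compare the additive group with the multiplicative group.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic independence in a field extension is one of the examples from which matroid theory started, see \cite{Oxley}. For fields $K\subseteq L$ and a finite set $T\subseteq L$, we write $M_K(T)$ for the matroid on $T$ with rank function $I\mapsto\trdeg_KK(I)$.

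\begin{definition}
A \emph{realization} over $K$ of a matroid $M=(E,r)$ is a map $\varphi$ from $E$ to an extension field of $K$ such that $r(I)=\trdeg_KK(\varphi(I))$ for all $I\subseteq E$. If a realization exists, then $M$ is \emph{algebraic} over $K$. Two realizations $\varphi,\psi$ in the same field are \emph{algebraically equivalent} if $K(\varphi(e))$ and $K(\psi(e))$ have the same algebraic closure for every $e\in E$.
\end{definition}

By a theorem of Lindstr\"om \cite{Lin89}, only the characteristic of $K$ matters for the existence of a realization. We write $\chi(M)$ for the set of characteristics in which $M$ is algebraic. Linear matroids are algebraic, and in characteristic $0$ the converse holds after a field extension \cite{Ing71}. Hence if $0\in\chi(M)$, then $M$ and its \emph{dual} $M^*$ are linear in characteristic $0$ and in all but finitely many other characteristics. Positive characteristic is much less constrained. Every finite set of primes occurs as $\chi(M)$, see \cite{CV}, and Boege and Yashfe \cite{BY} showed that no algorithm decides whether a given prime lies in $\chi(M)$.

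The behaviour of $\chi$ under duality was unknown for decades. Larson and Le \cite{LL} recently found a matroid with $2\in\chi(M)$ and $\chi(M^*)=\emptyset$, and Grund \cite{Gru} constructed such a matroid for every prime in place of $2$. In these examples the dual is not algebraic at all. Larson and Le ask for a matroid such that $M$ and $M^*$ are both algebraic, but not over a common field. Our first theorem gives such matroids with prescribed characteristics.

\begin{theorem}[Theorem \ref{thm:dual}]\label{thm:A}
Let $P$ and $Q$ be either two \emph{finite} sets of primes, or two \emph{cofinite} sets of characteristics that contain $0$. Then there is a matroid $M$ with
\[\chi(M)=P\qquad\text{and}\qquad\chi(M^*)=Q.\]
\end{theorem}

For matroids that are algebraic in characteristic $0$, this describes all possible pairs $(\chi(M),\chi(M^*))$. We do not determine which other pairs of infinite sets occur. For the proof we encode two systems of equations in two lines of a plane. In a realization of the resulting matroid, if the first line comes from $\Ga$, then so does the second. In a realization of the dual, the two lines can come from $\Ga$ and $\Gm$. The idea of multiplying an additive realization by a multiplicative one is taken from \cite{LL,Gru}. What we need in addition is exact control of the matroid in all characteristics at once.

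Arguments of this kind depend on forcing the shape of a realization. For linear matroids, the constructions of von Staudt and Mn\"ev \cite{Mnev} force arbitrary polynomial equations. For algebraic matroids, Evans and Hrushovski \cite{EH91} force equations between endomorphisms of a one-dimensional group, see also \cite{BCD} and \cite[Theorem 5.6]{Gru}. Boege and Yashfe \cite{BY} link $\Ga$ and $\Gm$ through the affine group. The affine group is also the main tool in \cite{EH95,Gis}, where a field extension of transcendence degree at least five is recovered from the infinite matroid on all of its elements. Our second theorem shows that finite matroids can force arbitrary polynomial equations between the realizing elements themselves.

\begin{theorem}[Theorem \ref{thm:universal}]\label{thm:B}
Let $K\subseteq L$ be finitely generated fields of characteristic $p>0$ with $\trdeg_KL\ge3$. Every finite subset of $L$ lies in a \emph{finite} set $T\subseteq L$ with the following property. Every realization of $M_K(T)$, over any field and with values in an algebraically closed field $\Omega$, is algebraically equivalent to the restriction of a \emph{ring homomorphism} $\FF_p[T]\to\Omega$.
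\end{theorem}

For $K=\FF_p$ the homomorphism is a field embedding. So for every variety $X$ of dimension $d\ge3$ over a finite field there is a matroid of rank $d$ with a unique realization, and every variety whose functions realize this matroid dominates $X$, see Corollary \ref{cor:unique}. The hypotheses cannot be dropped: in characteristic $0$, and in rank $2$, every algebraic matroid also has a realization by linear forms.

Finally, Theorem \ref{thm:A} shows that the supports of \emph{volume polynomials} and of \emph{covolume polynomials} depend on the characteristic in unrelated ways, see Theorem \ref{thm:volume}.

\subsection*{AI disclosure} This article was written by a language model. No proof relies on a computer calculation.

\section{Vector spaces attached to one-dimensional groups}

From now on $k\subseteq\Omega$ are algebraically closed fields, and realizations are over $k$ with values in $\Omega$. This is no restriction, since an algebraic extension of the base field does not change the matroid. For a tuple $x$ of $\Omega$-points of varieties over $k$, let $\cl(x)$ be the algebraic closure of $k(x)$ in $\Omega$. We write $x\sim y$ if $\cl(x)=\cl(y)$. Such points are \emph{independent} if they are algebraically independent over $k$.

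The connected one-dimensional algebraic groups over $k$ are $\Ga$, $\Gm$ and the elliptic curves. We fix one member of each isogeny class and reserve the letters $G,H$ for these. The endomorphism ring of $G$ has a division ring of fractions $D_G$, see \cite[Section 3]{EH91}. If $G\ne\Ga$, then $D_G$ is $\QQ$, a quadratic field or a quaternion algebra over $\QQ$. If $G=\Ga$, then $D_G$ has the characteristic of $k$. In characteristic $p$ the endomorphism ring of $\Ga$ is the ring $k[F]$ of additive polynomials, where $F$ is the Frobenius. It has a division algorithm on both sides.

Set
\[V_G=G(\Omega)/G(k).\]
Nonzero endomorphisms of $G$ are surjective with finite fibres, so $V_G$ is a left vector space over $D_G$. The field $\cl(v)$ is well defined for $v\in V_G$ and does not change under multiplication by a nonzero scalar. It follows that, inside the span of independent vectors, linear and algebraic independence agree. Outside such a span, $v\sim v'$ does not imply that $v$ and $v'$ are proportional.

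We use two results of Evans and Hrushovski in the following form.

\begin{lemma}\label{lem:gauge}
Let $a,b\in V_G$ be independent and let $a',b'\in V_H$ satisfy $a\sim a'$, $b\sim b'$ and $a-b\sim a'-b'$. Then $G=H$, and there is a unique $e\in D_G^\times$ with $a'=ea$ and $b'=eb$. In particular, $a'=a$ implies $b'=b$.
\end{lemma}
\begin{proof}
By \cite[Theorem 2.2.2]{EH91}, see also \cite[Proposition 2.6]{Gru}, there is a connected one-dimensional subgroup $H_0\subseteq G\times H$ that maps onto both factors and contains $(a,a')$ and $(b,b')$ up to $k$-points. So $G$ and $H$ are isogenous, hence equal. Composing an isogeny $G\to H_0$ with the two projections gives endomorphisms $e_1,e_2$, and we take $e=e_2e_1^{-1}$.
\end{proof}

\begin{lemma}\label{lem:K4}
Let $x_1,x_2,x_3,y_{12},y_{13},y_{23}$ realize $M(K_4)$, with three-point lines $\{x_i,x_j,y_{ij}\}$ and $\{y_{12},y_{13},y_{23}\}$.
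\begin{enumerate}
\item[(a)] There are a group $G$ and $s_1,s_2,s_3\in V_G$ with $s_i\sim x_i$ and $s_i-s_j\sim y_{ij}$.
\item[(b)] Any $s_1,s_2\in V_G$ with $s_1\sim x_1$, $s_2\sim x_2$ and $s_1-s_2\sim y_{12}$ extend to such a triple.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the group configuration theorem \cite[Theorem 2.1.2]{EH91}. For (b), rescale the triple from (a) using Lemma \ref{lem:gauge}.
\end{proof}

The next lemma is a special case of \cite[Proposition 4.2]{Gru}. We include the argument.

\begin{lemma}\label{lem:mixed}
Let $\chr k>0$ and $H\ne\Ga$. Let $X_1,X_2,X_3\in V_{\Ga}$ be independent and let $U_i\in V_H$ satisfy $U_i\sim X_i$. Then $X_1-X_2$, $X_2-X_3$ and $U_1+U_2+U_3$ are independent.
\end{lemma}
\begin{proof}
Choose representatives, and let $Y_1,Y_2,Y_3\subseteq\Ga^2\times H$ be the curves over $k$ with generic points $(X_1,0,U_1)$, $(-X_2,X_2,U_2)$ and $(0,-X_3,U_3)$. We must show that the closure $Y$ of $Y_1+Y_2+Y_3$ has dimension $3$. Suppose not. The sum of any two of the curves dominates $\Ga^2$, so its closure becomes equal to $Y$ after translation by any $k$-point of the third curve. Hence each $Y_i-Y_i$ stabilizes $Y$, and $Y$ is a coset of a connected two-dimensional subgroup. This subgroup maps onto $\Ga^2$ with finite kernel, so it is killed by a positive integer. It also maps onto $H$, which is impossible.
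\end{proof}

\begin{lemma}\label{lem:both}
Let $\chr k=p$ and $X,X'\in\Omega\setminus k$. If the classes of $X$ and $X'$ are proportional both in $V_{\Ga}$ and in $V_{\Gm}$, then $X'=cX^q$ with $c\in k^\times$ and $q\in p^{\ZZ}$.
\end{lemma}
\begin{proof}
By proportionality in $V_{\Gm}$, we can write $X=Z^j$ and $X'=cZ^i$ with nonzero integers $i,j$. By proportionality in $V_{\Ga}$, there are nonzero additive polynomials $f,g$ with $f(Z^j)-g(cZ^i)\in k$. Comparing exponents of $Z$ gives $i/j\in p^\ZZ$.
\end{proof}

\section{Matroids from systems of equations}

We need a von Staudt construction whose matroid does not depend on the chosen solution or on the field. We achieve this by giving each auxiliary figure its own dimension.

\begin{definition}
A \emph{system} $\Sigma$ consists of a finite set $\Lambda$, made up of the symbols $\infty,0,1$ and at least one \emph{variable}, and finitely many equations of two kinds:
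\begin{enumerate}
\item $a+b=c+d$, where $a,b,c,d\in\Lambda\setminus\{\infty\}$ and $\{a,b\}\cap\{c,d\}=\emptyset$;
\item $ab=c$, where $a,b,c$ are variables and $c\notin\{a,b\}$.
\end{enumerate}
A \emph{solution} in a division ring $D$ assigns \emph{pairwise distinct} values in $D\setminus\{0,1\}$ to the variables, such that the equations hold.
\end{definition}

Given linearly independent vectors $u,v$ over $D$, a solution \emph{places} $\infty$ at the point spanned by $u$, and every other $\lambda\in\Lambda$ at the point spanned by $\lambda u+v$.

A \emph{quadrangle} consists of four new elements $o_1,\dots,o_4$ and a label $\lambda_{ij}\in\Lambda$ for each pair of them. We attach two quadrangles to every variable and one to every equation, as in the following table.
\[
\begin{array}{c|c|ccc}
&(\lambda_{12},\lambda_{13},\lambda_{14},\lambda_{23},\lambda_{24},\lambda_{34})&t_2&t_3&t_4\\\hline
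\lambda&(\infty,0,0,1,\lambda,0)&u&-v&-\lambda^{-1}v\\
\lambda&(0,\infty,\infty,1,\lambda,\infty)&v&-u&-\lambda u\\
a+b=c+d&(\infty,a,c,d,b,\infty)&(a-d)u&au+v&cu+v\\
ab=c&(\infty,1,a,b,c,0)&(1-b)u&u+v&u+a^{-1}v
\end{array}
\]
Put $t_1=0$. For a solution, $t_i-t_j$ is then a nonzero vector spanning the point $\lambda_{ij}$, for all $i<j$ and in every row.

Let $\Pi$ be a simple matroid in which $\Lambda$ is a set of rank $2$. For a set $I$ of elements of $\Pi$ and of the quadrangles, let $q(I)$ be the number of quadrangles that meet $I$. Let $\hat I$ consist of the elements of $I$ in $\Pi$, together with the labels of all pairs in $I$ that belong to a common quadrangle. We \emph{attach} $\Sigma$ to $\Pi$ by setting
\begin{equation}\label{eq:rank}
r(I)=q(I)+r_\Pi(\hat I).
\end{equation}
If $\Pi$ is the line $\Lambda$ itself, we call the result $M(\Sigma)$. We only use \eqref{eq:rank} when the next lemma applies over some field, so it always defines a matroid.

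\begin{lemma}\label{lem:linear}
Suppose that $\Pi$ has a linear representation over a field in which $\Lambda$ is placed by a solution of $\Sigma$. Then this representation extends to one with rank function \eqref{eq:rank}.
\end{lemma}
\begin{proof}
For each quadrangle add a new basis vector $o$, and represent $o_i$ by $o-t_i$. The span of $I$ is the direct sum of the span of $\hat I$ and of one vector from each quadrangle that meets $I$.
\end{proof}

\begin{lemma}\label{lem:staudt}
For every realization of $M(\Sigma)$ there are a group $G$, independent $u,v\in V_G$ and a solution of $\Sigma$ in $D_G$ such that $\infty\sim u$, and $\lambda\sim\lambda u+v$ for all other $\lambda\in\Lambda$.
\end{lemma}
\begin{proof}
In every quadrangle, each of the triangles $123$ and $124$ has three distinct labels, and so forms a copy of $M(K_4)$ with them. Lemma \ref{lem:K4} gives vectors $s_1,\dots,s_4$ in one space $V_G$ with $s_i\sim o_i$ and $s_i-s_j\sim\lambda_{ij}$ for $ij\ne34$. Put $t_i=s_1-s_i$. We may multiply all $s_i$ by a common nonzero scalar.

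A quadrangle from the first row provides $G$ and independent $u,v\in V_G$ with $u\sim\infty$, $v\sim0$ and $u+v\sim1$. Let $\lambda$ be a variable. By Lemma \ref{lem:gauge} we can scale its first quadrangle so that $t_2=u$ and $t_3=-v$. Then $v'=-t_4$ satisfies $v'\sim v$ and $u+v'\sim\lambda$. Its second quadrangle likewise gives $u'\sim u$ with $u'+v\sim\lambda$. Lemma \ref{lem:gauge}, applied to $(u,-v')$ and $(u',-v)$, shows that $u'=eu$ for some $e\in D_G^\times$. We assign the value $e$ to $\lambda$. The values are distinct and different from $1$, since no two elements of $\Lambda$ are parallel.

Now consider the quadrangle of an equation. Here the triangle $134$ also has distinct labels. Extending $s_1,s_3$ by Lemma \ref{lem:K4}(b) gives a vector that equals $s_4$ by Lemma \ref{lem:gauge}. Hence $s_3-s_4\sim\lambda_{34}$.

Any three distinct points of the projective line of $W=D_Gu+D_Gv$ are spanned by vectors of the form $w_1,w_2,w_1-w_2$. So Lemma \ref{lem:gauge}, applied to the labels of $123$ and of $124$, shows that $t_2,t_3,t_4\in W$. Therefore $t_i-t_j$ spans the point $\lambda_{ij}$ for all $i<j$. Scale so that $t_3$ is as in the table. The labels $\lambda_{12},\lambda_{23}$ then determine $t_2$, and $\lambda_{14},\lambda_{34}$ determine $t_4$, so both are as in the table. Thus $t_4-t_2$ spans the point $c+d-a$ or the point $ab$. It also spans $\lambda_{24}$, so the equation holds.
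\end{proof}

\section{Gluing two lines along a triangle}

Let $\Sigma$ and $\Sigma'$ be systems on disjoint sets $\Lambda$ and $\Lambda'$ that have solutions in a common infinite field. Fix a variable $w$ of $\Sigma'$ and let $C=\{c_1,c_2,c_3\}$. Let $\Pi$ be the simple matroid of rank $3$ on $C\cup\Lambda\cup\Lambda'$ whose lines with more than two points are
\[\Lambda\cup\{w\},\quad\Lambda',\quad\{c_1,c_2,\infty,\infty'\},\quad\{c_1,c_3,0,0'\},\quad\{c_2,c_3,1,1'\}.\]
We call the last three lines the \emph{sides}. Let $N=N(\Sigma,\Sigma')$ be obtained by attaching $\Sigma$ and $\Sigma'$ to $\Pi$. Its ground set is $E=C\sqcup E_1\sqcup E_2$, where $E_1$ and $E_2$ are the ground sets of $M(\Sigma)$ and $M(\Sigma')$.

Over any field, we represent $C$ by the standard basis of three-dimensional space and put $u=c_1-c_2$ and $v=c_3-c_1$. A solution of a system is then placed in
\[\ell=\{x: x_1+x_2+x_3=0\}.\]
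The points $\infty,0,1$ have exactly one zero coordinate, and the variables have none.

\begin{proposition}\label{prop:linear}
If $\Sigma$ and $\Sigma'$ have solutions in an infinite field $K$, then $N$ is linear over $K$.
\end{proposition}
\begin{proof}
Place both solutions in $\ell$, and let $(w_1,w_2,w_3)$ be the vector of $w$. For a general $z\in\ell$, move $\Lambda'$ by the diagonal matrix with entries $z_i/w_i$. The points $\infty',0',1'$ stay on their sides. The new line meets $\ell$ only in the point $z$, which represents $w$ and is not in $\Lambda$.

It remains to check triples consisting of some $c_m$, a point $\alpha\in\Lambda$, and the image of a point $y\in\Lambda'$. With $\{i,j,m\}=\{1,2,3\}$, such a triple is collinear if and only if
\[\alpha_iy_jz_j/w_j=\alpha_jy_iz_i/w_i.\]
For general $z$ this means $\alpha_iy_j=\alpha_jy_i=0$, that is, $\alpha$ and $y$ lie on the same side through $c_m$. So we have represented $\Pi$, and Lemma \ref{lem:linear} applies.
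\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $\chr k>0$ and suppose that $N$ is algebraic over $k$. Then there are groups $G,H$ such that $\Sigma$ has a solution in $D_G$, $\Sigma'$ has a solution in $D_H$, and $G=\Ga$ implies $H=\Ga$.
\end{proposition}
\begin{proof}
Lemma \ref{lem:staudt} gives the groups and the solutions. By Lemmas \ref{lem:K4} and \ref{lem:gauge} there are $X_i\in V_G$ and $U_i\in V_H$ with $X_i\sim c_i\sim U_i$, such that the vectors $u,v$ of the two systems are $X_1-X_2,\ X_3-X_1$ and $U_1-U_2,\ U_3-U_1$. If $e\in D_H\setminus\{0,1\}$ is the value of $w$, then
\[w\sim(e-1)U_1-eU_2+U_3.\]
Since $\Lambda\cup\{w\}$ is a line, $w$ lies in $\cl(X_1-X_2,X_2-X_3)$. If $G=\Ga\ne H$, this contradicts Lemma \ref{lem:mixed}.
\end{proof}

The dual matroid is not subject to this restriction.

\begin{theorem}\label{thm:mixture}
If $\Sigma$ has a solution in $k$ and $\Sigma'$ has a solution in $\QQ$, then $N^*$ is algebraic over $k$.
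\end{theorem}
\begin{proof}
By Lemma \ref{lem:linear}, the restriction of $N$ to $C\cup E_1$ is represented by vectors $\mathbf v_e$ over $k$, with $\Lambda$ placed in $\ell\subseteq k^3$. The restriction to $C\cup E_2$ is represented by rational vectors $\mathbf v'_e$. After a diagonal change of coordinates in $\QQ^3$ and rescaling, $C$ is still the standard basis and $\mathbf v'_w=(1,1,1)$.

Let $X\subseteq k^{C\cup E_1}$ be the space of linear relations among the $\mathbf v_e$. Let $Y\subseteq\Gm^{C\cup E_2}$ be the subtorus whose cocharacters are the integer relations among the $\mathbf v'_e$. For a generic point $(x,y)$ of $X\times Y$, set
\[f_e=x_e\ \ (e\in E_1),\qquad f_e=y_e\ \ (e\in E_2),\qquad f_{c_i}=x_iy_i,\]
where we index the coordinates in $C$ by $1,2,3$. Note that $x_C=(x_1,x_2,x_3)$ is a generic point of $\ell$. We claim that $I\subseteq E$ is independent in $N$ if and only if $(x,y)$ is algebraic over the $f_e$ with $e\notin I$. This shows that $f$ realizes $N^*$.

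\emph{Step 1: independence in $N$.} Write $I=I_C\sqcup I_1\sqcup I_2$. Let $W_1$ be the intersection of $k^3$ with the span of $I_1$, and let $W_2$ be the intersection of $\QQ^3$ with the span of $I_2$. Then $W_j$ is spanned by $\hat I_j$. So $d_j=\dim W_j$ is at most $2$, and if $d_j=1$ then $W_j$ is a point of $\Lambda$ or $\Lambda'$. By \eqref{eq:rank}, $I$ is independent if and only if $I_1$ and $I_2$ are independent and
\begin{equation}\label{eq:plane}
r_\Pi(I_C\cup\hat I_1\cup\hat I_2)=|I_C|+d_1+d_2.
\end{equation}

\emph{Step 2: the fibre.} Let $J=C\setminus I_C$. The fibre of $(f_e)_{e\notin I}$ through $(x,y)$ consists of the points $(x+\xi,y\tau^{-1})$, where $\xi\in X$ is supported on $C\cup I_1$, $\tau\in Y$ is supported on $C\cup I_2$, and $x_i+\xi_i=x_i\tau_i$ for $i\in J$. A generic fibre has pure dimension, so it is finite if and only if $(x,y)$ is an isolated point of it.

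If $I_1$ or $I_2$ is dependent, the fibre is infinite. Assume that both are independent. Then $\xi\mapsto\xi_C$ is an isomorphism onto $W_1$. On the identity component, $\tau\mapsto\tau_C$ is an isogeny onto the subtorus $T_2\subseteq\Gm^3$ whose cocharacters span $W_2$. It remains to show that \eqref{eq:plane} holds if and only if $(0,1)$ is an isolated point of
\[Z=\{(\xi,\tau)\in W_1\times T_2: x_i+\xi_i=x_i\tau_i\text{ for }i\in J\}.\]

\emph{Step 3: comparison.} Let $\pi$ be the projection to the coordinates in $J$. If $\pi$ is not injective on $W_1$ or on $W_2$, or if $d_1+d_2>|J|$, then both conditions fail. Otherwise, both hold if $d_1=0$ or $d_2=0$. In the three remaining cases, $(0,1)$ fails to be isolated exactly when $\pi(x_C+W_1)$ and $\pi(x_CT_2)$ share a curve through $\pi(x_C)$. We use that for $\alpha\in k^3$ the nonzero values among the $\alpha_i/x_i$ are distinct, because $x_i/x_j\notin k$ for $i\neq j$.

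Let $(d_1,d_2)=(1,1)$, with $W_1$ spanned by $\alpha$ and $W_2$ by $\kappa\in\ZZ^3$. If the two curves agree, then $\pi(\alpha)$ and $\pi(\kappa)$ have the same support. Two indices $i,j$ in this support would give the identity
\[(1+s\alpha_i/x_i)^{\kappa_j}=(1+s\alpha_j/x_j)^{\kappa_i}\]
in $s$, which is impossible. So the curves agree if and only if both supports are the same single index. This means that $|J|=2$ and that $\alpha$ and $\kappa$ lie on the same side through the element of $I_C$. It is exactly the case in which \eqref{eq:plane} fails.

Let $(d_1,d_2)=(2,1)$ and $J=C$. Then $x_C+W_1=\ell$. The curve $x_CT_2$ lies in $\ell$ if and only if $\sum_ix_is^{\kappa_i}=0$ identically in $s$. No proper nonempty subsum of $x_1+x_2+x_3$ vanishes, so this means $\kappa_1=\kappa_2=\kappa_3$. Equivalently, $W_2$ is the point $w$, which is exactly the case in which \eqref{eq:plane} fails.

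Let $(d_1,d_2)=(1,2)$ and $J=C$. Then \eqref{eq:plane} holds. On $T_2$ we have a relation $\prod_i\tau_i^{m_i}=1$ in which all $m_i$ are nonzero, because no $c_i$ lies in $W_2$. If the line $x_C+s\alpha$ shared a curve with $x_CT_2$, then $\prod_i(1+s\alpha_i/x_i)^{m_i}=1$ identically in $s$. This is impossible, so $(0,1)$ is isolated.
\end{proof}

\section{Algebraic matroids whose duals change characteristic}

We use three systems. The system $\Sigma_{\mathrm{cub}}$ has variables $\lambda,\lambda_2,\lambda_3$ and equations
\[\lambda\lambda=\lambda_2,\qquad\lambda\lambda_2=\lambda_3,\qquad\lambda+1=\lambda_3+0.\]
In any field, a root $\lambda$ of $x^3-x-1$ satisfies $\lambda\ne0,\pm1$ and $\lambda^3\neq1$. Hence $0,1,\lambda,\lambda^2,\lambda^3$ are distinct, and $\Sigma_{\mathrm{cub}}$ has a solution in every algebraically closed field. The cubic is irreducible over $\QQ$, so there is no solution in $D_G$ for $G\ne\Ga$.

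For $n\ge2$, the system $\Sigma_n$ has variables $s_j,b_j$ for $j\in\ZZ/n$ and $a_0,\dots,a_n$, and equations
\[b_j+0=s_j+1,\qquad a_{j+1}+s_j=a_j+b_{j+1}\qquad(0\le j<n).\]
They say that $b_j=s_j+1$ and $a_j=a_0-s_0+s_j+j$. In particular, $a_n=a_0+n$. As in Kahn's work on linear characteristic sets \cite{Kahn}, the free parameters keep the values apart: for general $a_0,s_0,\dots,s_{n-1}$ the only possible coincidence is $a_n=a_0$. So $\Sigma_n$ has a solution in every infinite field in which $n\ne0$, and in no division ring in which $n=0$.

Let $\Sigma_n^0$ be obtained by identifying the variables $a_n$ and $a_0$. It has a solution in every infinite field in which $n=0$, and in no division ring in which $n\ne0$.

\begin{theorem}\label{thm:block}
For every prime $p$, the matroid $N_p=N(\Sigma_{\mathrm{cub}},\Sigma_p)$ is linear in every characteristic other than $p$ and is not algebraic in characteristic $p$. Its dual is algebraic in every characteristic.
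\end{theorem}
\begin{proof}
The first claim is Proposition \ref{prop:linear}, and the last is Theorem \ref{thm:mixture}. If $N_p$ were algebraic in characteristic $p$, then Proposition \ref{prop:obstruction} would give $G=\Ga$, hence $H=\Ga$. But $\Sigma_p$ has no solution in a division ring of characteristic $p$.
\end{proof}

\begin{theorem}\label{thm:dual}
Let $P$ and $Q$ be two finite sets of primes, or two cofinite sets of characteristics containing $0$. Then there is a matroid $M$ with $\chi(M)=P$ and $\chi(M^*)=Q$.
\end{theorem}
\begin{proof}
We have $\chi(M_1\oplus M_2)=\chi(M_1)\cap\chi(M_2)$, and duality commutes with direct sums. By Theorem \ref{thm:block}, adding the summand $N_p$ removes $p$ from $\chi(M)$ and leaves $\chi(M^*)$ unchanged. Adding $N_p^*$ does the opposite. In the cofinite case we start from the empty matroid.

In the finite case, choose $n\ge2$ divisible by all primes in $P\cup Q$, and let $R=M(\Sigma_n^0)$. By Lemma \ref{lem:linear}, $R$ and $R^*$ are linear in every characteristic dividing $n$. By Lemma \ref{lem:staudt}, $R$ is algebraic in no other characteristic. We start from $R\oplus R^*$.
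\end{proof}

\section{Recognizing subtraction and division}

We turn to Theorem \ref{thm:B}. The elements $x/y$ and $x/(x-y)$ generate the same field. The next proposition shows that this coincidence characterizes the field operations.

\begin{proposition}\label{prop:key}
Let $\chr k=p>0$ and $H\ne\Ga$. Let $a,b\in V_{\Ga}$ be independent, and let $u,v,t\in V_H$ satisfy
\[u\sim a,\qquad v\sim b,\qquad t\sim a-b,\qquad u-v\sim u-t.\]
Then there are $X,Y\in\Omega$ with $X\sim a$, $Y\sim b$, $X-Y\sim a-b$ and $X/Y\sim u-v$.
\end{proposition}
\begin{proof}
Write $D=D_{\Ga}$ and $k_1=\cl(u-v)$. Choose representatives $A\in\Omega$ of $a$ and $U\in H(\Omega)$ of $u$. Then $U$ is generic over $k_1$, and $\Omega_0=\cl(a,b)$ is the algebraic closure of $k_1(U)$. Let $\Gamma$ be the group of automorphisms $\sigma$ of $\Omega_0$ over $k_1$ with $\sigma U-U\in H(k)$. Every element of $H(k)$ occurs as such a difference.

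Each $\sigma\in\Gamma$ fixes the classes $u,v,t$. So it stabilizes $\cl(a)$, $\cl(b)$ and $\cl(a-b)$. By Lemma \ref{lem:gauge},
\[\sigma a=\rho(\sigma)a,\qquad\sigma b=\rho(\sigma)b\]
for some $\rho(\sigma)\in D^\times$. Since $\sigma$ acts $D$-linearly, $\rho$ is an anti-homomorphism.

\emph{Step 1: an invariant function field.} Let $\Delta\subseteq\Gamma$ be the stabilizer of $U$ and let $\Delta_0=\Delta\cap\ker\rho$. Both are normal in $\Gamma$. The $\Delta$-orbit of $A$ is finite, so $\Delta/\Delta_0$ is finite. Let $k_2$ be the fixed field of $\Delta_0$ in the separable closure of $k(U)$. It is stable under $\Gamma$. The fields $k_1$ and $\cl(U)$ are linearly disjoint over $k$, so $\Delta$ induces every automorphism of $\cl(U)$ over $k(U)$. Hence $k_2$ is a finite extension of $k(U)$.

The group $\Delta_0$ translates $A$ by the elements of a finite subgroup $C_0\subseteq k$. It therefore fixes $\prod_{c\in C_0}(A+c)$, which is an additive polynomial in $A$. A suitable $p^j$-th power of this element lies in $k_2$. Thus
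\[\mathcal N=(k_2/k)\cap Da\]
is a nonzero left $k[F]$-module that is stable under $\Gamma$.

\emph{Step 2: the action is affine.} For nonzero $n\in\mathcal N$ put $\deg n=[k_2:k(n)]$. For a nonzero additive polynomial $f$ we have $\deg(fn)=\deg f\cdot\deg n$. Choose $n_0$ of minimal degree. By the division algorithms, finitely generated $k[F]$-submodules of $Da$ are cyclic. So for any $n\in\mathcal N$, the elements $n$ and $n_0$ generate a module $k[F]n_1$, and minimality gives $n_0\in k^\times n_1$. Hence $\mathcal N=k[F]n_0$. Each $\sigma n_0$ also generates $\mathcal N$, so $\sigma n_0=\mu_\sigma n_0$ with $\mu_\sigma\in k^\times$.

Write $n_0=ea$, and let $X,Y$ be representatives of $ea$ and $eb$. Then $X\sim a$, $Y\sim b$ and $X-Y\sim a-b$. From $e\rho(\sigma)=\mu_\sigma e$ we get
\[(\sigma X,\sigma Y)\in\mu_\sigma(X,Y)+k^2.\]

\emph{Step 3: the orbits.} These affine maps form a subgroup of $k^2\rtimes k^\times$. It is infinite, because $U$ has infinite $\Gamma$-orbit and is algebraic over $k(X)$. It stabilizes the irreducible plane curve $Z$ over $k_1$ with generic point $(X,Y)$. So does its Zariski closure, which is solvable and therefore contains a connected one-dimensional subgroup $\mathcal G$ defined over $k$. The curve $Z$ is the closure of the $\mathcal G$-orbit of $(X,Y)$. Hence every $\mathcal G$-invariant function in $k(X,Y)$ lies in $k_1$.

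If $\mathcal G$ is unipotent, it consists of translations, and some nonzero homomorphism $\Ga^2\to\Ga$ is invariant. Then $u-v\sim fa-gb$ for some $f,g\in D$. Both are nonzero, since $u-v$ is independent of $a$ and of $b$. Lemma \ref{lem:gauge} gives $H=\Ga$, a contradiction. So $\mathcal G$ is a torus and consists of the homotheties with a common centre. After adding constants to $X$ and $Y$, this centre is the origin. Then $X/Y\in k_1$.
\end{proof}

\section{Matroids with a unique realization}

Let $K\subseteq L$ be as in Theorem \ref{thm:B}. Replacing $K$ by its algebraic closure in $L$ changes no matroid, so we assume that $K$ is algebraically closed in $L$. Independence and rank in $L$ are taken over $K$. For $S\subseteq L\setminus K$ put
\begin{align*}
S'&=S\cup\{x-y,\ x/y: x,y\in S\text{ independent}\},\\
S^+&=S'\cup\{(x-y)/z: x,y,z\in S\text{ independent}\}.
\end{align*}

\subsection{Coordinates for a realization}

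\begin{proposition}\label{prop:coordinates}
Let $S\subseteq L\setminus K$ be finite of rank at least $3$. Suppose that for some independent $x_0,y_0\in S$ it contains $x_0-jy_0$ and $x_0/y_0^j$ for $0\le j\le p$. Let $f\mapsto[f]$ be a realization of $M_K((S')^+)$. Then there is a map $\theta\colon S'\to\Omega\setminus k$ such that
\begin{enumerate}
\item[(a)] for all independent $x,y,z\in S'$,
\[[x]\sim\theta x,\quad[x-y]\sim\theta x-\theta y,\quad\Big[\frac xy\Big]\sim\frac{\theta x}{\theta y},\quad\Big[\frac{x-y}z\Big]\sim\frac{\theta x-\theta y}{\theta z};\]
\item[(b)] $\theta(x-y)=\theta x-\theta y$ and $\theta(x/y)=\theta x/\theta y$ for all independent $x,y\in S$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: two charts.} We construct $a\colon S'\to V_G$ and $m\colon S'\to V_H$ such that for all independent $x,y\in S'$,
\[a(x)\sim m(x)\sim[x],\qquad a(x)-a(y)\sim[x-y],\qquad m(x)-m(y)\sim[x/y].\]
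An independent triple and its three differences form a copy of $M(K_4)$. So Lemma \ref{lem:K4} defines $a$ on one such triple. Suppose that $a$ is defined on a set $W$ of rank at least $3$, and let $y\in S'\setminus W$. For $x\in W$ independent of $y$, Lemma \ref{lem:gauge} shows that there is at most one vector $b_x\sim[y]$ with $a(x)-b_x\sim[x-y]$. If $x,x',y$ are independent, then $b_x$ and $b_{x'}$ exist and agree by Lemma \ref{lem:K4}(b). If $x,x',y$ span a line, we compare both with an element of $W$ off this line. So all $b_x$ exist and agree, and this defines $a(y)$. The same argument with quotients gives $m$.

If $x,y\in S'$ are independent, then Lemma \ref{lem:gauge} also gives
\begin{equation}\label{eq:hom}
a(x-y)=a(x)-a(y),\qquad m(x/y)=m(x)-m(y),
\end{equation}
whenever the left side is defined. For instance, both sides of the first equation are vectors $b\sim[x-y]$ with $a(x)-b\sim[y]$.

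Since $x_0-py_0=x_0$, equation \eqref{eq:hom} gives $p\,a(y_0)=0$. So $G=\Ga$ and $\chr k=p$. Since $x_0/y_0^p$ is independent of $x_0$, it also gives $p\,m(y_0)\ne0$. So $H\ne\Ga$.

\emph{Step 2: a common lift.} Let $x,y\in S'$ be independent. By Lemma \ref{lem:gauge} there is at most one $t\in V_H$ with
\begin{equation}\label{eq:t}
t\sim[x-y],\qquad m(x)-t\sim[x/y].
\end{equation}
Let $z\in S'$ complete $x,y$ to an independent triple. Since $x/y$ is parallel to $x/(x-y)$, the elements $x,\ z,\ x-y,\ x/z,\ x/y,\ (x-y)/z$ form a copy of $M(K_4)$. By Lemma \ref{lem:K4}(b), $t$ exists and
\begin{equation}\label{eq:tz}
m(z)-t\sim[(x-y)/z].
\end{equation}
Proposition \ref{prop:key} now gives $X,Y\in\Omega$ with
\begin{equation}\label{eq:XY}
X\sim[x],\quad Y\sim[y],\quad X-Y\sim[x-y],\quad X/Y\sim[x/y].
\end{equation}
By Lemma \ref{lem:gauge}, $H=\Gm$. Moreover, for any pair satisfying \eqref{eq:XY}, the class of $(X,Y)$ is a scalar multiple of $(a(x),a(y))$ in $V_{\Ga}^2$ and of $(m(x),m(y))$ in $V_{\Gm}^2$.

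Call an element of $\Omega$ a \emph{lift} of $x$ if it represents both $a(x)$ and $m(x)$. A lift is unique, since two lifts have constant difference and constant quotient. After multiplying $a$ and $m$ by scalars, some $x$ has a lift $\theta x$. Let $y$ be independent of $x$ and take $X,Y$ as in \eqref{eq:XY}. By Lemma \ref{lem:both}, $X=c(\theta x)^q$. The pair $((X/c)^{1/q},(Y/c)^{1/q})$ also satisfies \eqref{eq:XY}. Its first entry is $\theta x$, so both scalars equal $1$ and its second entry is a lift of $y$. The graph of independent pairs in $S'$ is connected, so every $x\in S'$ has a lift $\theta x$.

The first three relations in (a) now hold. The class of $\theta x-\theta y$ in $V_{\Gm}$ satisfies \eqref{eq:t}, so it equals $t$, and \eqref{eq:tz} gives the fourth relation. If $x-y\in S'$, then $m(x-y)$ also satisfies \eqref{eq:t}. Together with \eqref{eq:hom}, this shows that $\theta x-\theta y$ is the lift of $x-y$.

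\emph{Step 3: quotients.} For independent $x,y\in S'$ with $x/y\in S'$, equation \eqref{eq:hom} gives $\theta(x/y)=c(x,y)\,\theta x/\theta y$ with $c(x,y)\in k^\times$. These constants obey two rules whenever both sides are defined:
\[c(x,y)=c(x,x/y),\qquad c(x,z)=c(y,z)\ \text{ for independent }x,y,z.\]
The first is immediate. For the second, apply (a) to $x/z-y/z=(x-y)/z$. This gives
\[\frac{c(x,z)\,\theta x-c(y,z)\,\theta y}{\theta z}\sim\frac{\theta x-\theta y}{\theta z}.\]
The quotient of the two sides lies in $\cl(\theta x,\theta y)\cap\cl((\theta x-\theta y)/\theta z)=k$, so the two constants agree.

For independent $x,y,z\in S$, all quotients of two of them lie in $S'$. Applying the two rules alternately yields
\[c(x,y)=c\big(x,\tfrac xy\big)=c\big(\tfrac zy,\tfrac xy\big)=c\big(\tfrac zy,\tfrac zx\big)=c\big(z,\tfrac zx\big)=c(z,x)=c(y,x).\]
As $S$ has rank at least $3$, the second rule shows that on independent pairs in $S$ the value $c(x,y)$ depends only on $y$. By symmetry it is a single constant $c$. Replacing $\theta$ by $\theta/c$ preserves (a) and completes (b).
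\end{proof}

\subsection{A presentation of the field}

Next we show that differences and quotients of independent pairs suffice both to generate $L$ and to derive all relations in $L$. The second lemma is the familiar extension of a generically defined homomorphism.

\begin{lemma}\label{lem:generate}
Let $S_0\subseteq L\setminus K$ generate the field $L$. Suppose that for some $x_0$ it contains $x_0$, $x_0+1$, and $cx_0$ for all $c$ in a set of nonzero generators of $K$. Put $S_{n+1}=S_n'$. Then $W=\bigcup_nS_n$ equals $L\setminus K$.
\end{lemma}
\begin{proof}
Let $x,y\in W$ be dependent with $x-y\notin K$, and let $t\in W$ be independent of $x$. Then $x-t$ and $y-t$ are independent, so $x-y\in W$. Also $-x=(t-x)-t\in W$ for every $x\in W$. The same holds for quotients and inverses. So any field operation applied to two elements of $W$ has its result in $W\cup K$.

Let $c\in K^\times$. If $cx\in W$ for one $x\in W$, then $cy=(cx)(y/x)\in W$ for all $y\in W$ independent of $x$. Repeating this gives $cW\subseteq W$. The elements $c$ with this property, together with $0$, form a subfield, since $(c-c')x=cx-c'x$ and $x/c=(xy)/(cy)$. This subfield is $K$.

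For $y\in W$ independent of $x_0$ we now have $y+c=c(x_0+1)-(cx_0-y)\in W$. For any other $x\in W$ we have $x+c=(y+c)-(y-x)\in W$. Hence $W\cup K$ is a subfield containing $S_0$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $R$ be a commutative ring. Suppose that $h\colon L\setminus K\to R^\times$ satisfies $h(x-y)=h(x)-h(y)$ and $h(x/y)=h(x)/h(y)$ for all independent $x,y$. Then $h$ extends to a ring homomorphism $L\to R$.
\end{lemma}
\begin{proof}
The map $h$ also respects sums and products of independent pairs. For $f\in L$ choose $t$ transcendental over $K(f)$ and put $\bar h(f)=h(f+t)-h(t)$. If $t'$ is transcendental over $K(f,t)$, then
\[h(f+t)+h(t')=h(f+t+t')=h(f+t')+h(t).\]
Any two choices of $t$ admit a common $t'$, because $\trdeg_KL\ge3$ and $L$ is not a union of two proper subfields. So $\bar h$ is well defined, and it extends $h$.

For $t$ transcendental over $K(f,g)$, adding and subtracting $h(g+t)$ shows that $\bar h(f+g)=\bar h(f)+\bar h(g)$. Next, $\bar h(ft)=\bar h(f)h(t)$ whenever $t$ is transcendental over $K(f)$. For $f\notin K$ this is the hypothesis. For $f\in K$ it follows from $f=(f+s)-s$ with $s$ independent of $t$. In particular $\bar h(1)=1$. Writing $g=(g+t)-t$ with $t$ transcendental over $K(f,g)$ gives $\bar h(fg)=\bar h(f)\bar h(g)$.
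\end{proof}

\subsection{The universality theorem}

\begin{theorem}\label{thm:universal}
Every finite set $T_0\subseteq L$ lies in a finite set $T\subseteq L$ such that every realization of $M_K(T)$ is algebraically equivalent to the restriction of a ring homomorphism $\Theta\colon\FF_p[T]\to\Omega$.
\end{theorem}
\begin{proof}
Choose a finite set $S_0$ that satisfies the hypotheses of Proposition \ref{prop:coordinates} and Lemma \ref{lem:generate}, and that contains $T_0\setminus K$ and $x_0+c$ for all $c\in T_0\cap K$. Let $R_n$ be the commutative ring with invertible generators $e_x$ for $x\in S_{n+1}$ and relations
\[e_{x-y}=e_x-e_y,\qquad e_{x/y}=e_x/e_y\qquad(x,y\in S_n\text{ independent}).\]
By Lemmas \ref{lem:generate} and \ref{lem:extend}, the map $x\mapsto e_x$ extends to a homomorphism $L\to\varinjlim R_n$. So every polynomial relation over $\ZZ$ between the elements of $S_0$ holds for the $e_x$ in the limit. The ideal of these relations is finitely generated, so they all hold in one ring $R_n$. Set
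\[T=S_{n+1}^+\cup(T_0\cap K).\]

Let $f\mapsto[f]$ be a realization of $M_K(T)$, and let $\theta$ be given by Proposition \ref{prop:coordinates} for $S=S_n$. By part (b), $\theta$ defines a homomorphism $R_n\to\Omega$. So $\theta|_{S_0}$ extends to a homomorphism $\Theta\colon\FF_p[S_0]\to\Omega$. Extend $\Theta$ to the localization $\mathcal O\subseteq L$ at its kernel. Since $\theta$ never vanishes, induction on $i$ shows that $S_i\subseteq\mathcal O^\times$ and $\Theta=\theta$ on $S_i$ for $i\le n+1$. Hence $T\subseteq\mathcal O$, and part (a) gives $[f]\sim\Theta(f)$ for all $f\in S_{n+1}^+$.

Finally let $c\in T_0\cap K$, which is a loop. We have
\[c=(x_0+c)-x_0=(x_0+c-y_0)-(x_0-y_0),\]
and each expression is a difference of two parallel elements of $S_{n+1}$. So $\Theta(c)\in\cl([x_0])\cap\cl([x_0-y_0])=k$, as required.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $L$ be the function field of a variety of dimension $d\ge3$ over a finite field of characteristic $p$. Every finite subset of $L$ lies in a finite set $T$ such that the rank $d$ matroid $M_{\FF_p}(T)$ has the following properties.
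\begin{enumerate}
\item[(a)] Every realization is algebraically equivalent to the restriction of a \emph{field embedding} $\Theta\colon L\to\Omega$, which is unique up to a power of the Frobenius.
\item[(b)] If the matroid has a realization in a field $L'$ over any subfield, then $L$ embeds into $L'$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $T$ as constructed above, with $K$ the finite field of constants. The domain $\FF_p[T]$ has dimension $d$ and fraction field $L$. Its image under $\Theta$ has transcendence degree at least $d$, so $\Theta$ is injective and extends to $L$.

Let $\Theta'$ be a second embedding with $\Theta'f\sim\Theta f$ for all $f\in T$. Let $x,y\in S_1$ be independent. Lemma \ref{lem:gauge}, applied in $V_{\Ga}$ and in $V_{\Gm}$, and Lemma \ref{lem:both} give $\Theta'x=c(\Theta x)^q$ and $\Theta'y=c(\Theta y)^q$. Here $c$ and $q$ are the same for $x$ and $y$, because they are determined by the scalar in $D_{\Ga}$. So they are the same on all of $S_1$. Taking a quotient of two independent elements of $S_0$ shows that $c=1$. This proves (a).

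For (b), embed $L'$ into $\Omega$ and let $k$ be the algebraic closure of the base field. For an automorphism $\sigma$ of $\Omega$ over $L'$, the embedding $\sigma\Theta$ gives an equivalent realization. So $\sigma\Theta=\Theta^q$ with $q\in p^{\ZZ}$. The transcendental element $\Theta x_0$ is algebraic over $L'$ and hence has finite $\sigma$-orbit, which forces $q=1$. Thus $\Theta(L)$ lies in the perfect closure of $L'$. As $L$ is finitely generated, a power of the Frobenius moves it into $L'$.
\end{proof}

\section{Supports of volume and covolume polynomials}

Semiample divisors $D_1,\dots,D_n$ on a $d$-dimensional projective variety over a field $K$ define the \emph{realizable volume polynomial} $\frac1{d!}\int(\sum_ix_iD_i)^d$. A multiaffine polynomial $g$ is a \emph{realizable covolume polynomial} if $g(\partial)$ applied to $x_1\cdots x_n$ is a realizable volume polynomial. By \cite[Proposition 5.4]{GHMSW}, the bases of a matroid form the support of a realizable volume polynomial over $K$ exactly when the matroid is algebraic over $K$. Grund \cite{Gru} deduced that the two kinds of polynomials have different supports in each positive characteristic. We can now prescribe the characteristics for both kinds separately.

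\begin{theorem}\label{thm:volume}
Let $P$ and $Q$ be as in Theorem \ref{thm:A}. There is a set $J$ of squarefree monomials such that, for every field $K$,
\begin{enumerate}
\item $J$ is the support of a realizable volume polynomial over $K$ if and only if $\chr K\in P$;
\item $J$ is the support of a realizable covolume polynomial over $K$ if and only if $\chr K\in Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $J$ be the set of bases of the matroid from Theorem \ref{thm:dual}. Passing from $g$ to $g(\partial)(x_1\cdots x_n)$ replaces each basis by its complement, and so replaces the matroid by its dual.
\end{proof}

\end{document}
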